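\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\Gm}{{\mathbf G}_m}
\newcommand{\pH}{{}^p{\mathcal H}}
\newcommand{\End}{\operatorname{End}}
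\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\begin{document}

\title[a Lefschetz theorem for moduli of sheaves]{A Lefschetz theorem for moduli spaces of rank two sheaves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14D20; Secondary 14J60, 14C30}
\maketitle

\noindent
{\bf Introduction.}\;\;
The homology of the Hilbert schemes of points on a surface is generated from a single class by Hecke correspondences (\cite{Na}, \cite{Gr}), and there is a similar description of the equivariant homology of the moduli of framed sheaves on the plane (\cite{SV}, \cite{MO}). For sheaves of higher rank on an arbitrary projective surface the correspondences still act (\cite{Ba}, \cite{Neg}, \cite{KV}, \cite{MMSV}), but little is known about how much of the homology they produce. We prove that in rank two, on every surface, they produce all of the pure homology below the middle degree, up to an error of the order of the square root of the dimension. An error of this order cannot be avoided.

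\vspace{.5em}

Let $S$ be a smooth connected complex projective surface with a polarization $H$ and a line bundle $\Lambda$. Let $D\subset S$ be a smooth curve in a very ample multiple of $H$. Write $M_\Delta$ for the moduli space of slope-stable torsion-free sheaves of rank two with determinant $\Lambda$ and discriminant $4c_2-c_1^2=\Delta\geq 0$. It is projective if $\Lambda\cdot H$ is odd, and for large $\Delta$ it has dimension
\[
d=\Delta-3\chi(\cO_S)
\]
(see \cite{OG}). Let $\partial_DM_\Delta$ be the closed subset of sheaves that fail to be locally free at some point of $D$.

Homology has rational coefficients throughout. The {\em pure homology} of a variety $X$ is the lowest weight part $P_i(X)=W_{-i}H_i^{BM}(X)$ of its Borel--Moore homology. It contains all classes of algebraic cycles. If $X$ is projective, it is the image of the homology of a resolution of singularities, so it is all of $H_i(X)$ if $X$ is also smooth. A class $\beta$ on the stack of sheaves of length $\ell$ defines a {\em Hecke operator} $\alpha\mapsto\beta\cdot\alpha$ from $H^{BM}_*(M_{\Delta-4\ell})$ to $H^{BM}_*(M_\Delta)$; we recall the definition in the last section.

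\begin{thm}\label{main}
There is a constant $C$, depending only on $S$, $D$ and $\Lambda$, such that the following statements hold for every $\Delta$.
\begin{enumerate}
\item The map $P_i(\partial_DM_\Delta)\rightarrow P_i(M_\Delta)$ is surjective for $i<\Delta-C\sqrt{\Delta}$.
\item The space $P_*(M_\Delta)$ is spanned by classes $\beta\cdot\alpha$, where $\beta$ is a pure class on the stack of sheaves of length $\ell\geq0$ supported on $D$, and $\alpha\in P_j(M_{\Delta'})$ with $\Delta'=\Delta-4\ell$ and $j\geq\Delta'-C\sqrt{\Delta'}$.
\end{enumerate}
\end{thm}

\noindent
The subset $\partial_DM_\Delta$ has expected codimension two and is not cut out by ample divisors. Nevertheless, the range in (1) is asymptotically that of the Lefschetz hyperplane theorem. Example \ref{sharp} shows that $\sqrt\Delta$ cannot in general be replaced by a function of smaller order.

Let $M^b_\Delta\subset M_\Delta$ be the open set of vector bundles $E$ with $H^2(\End_0E)=0$. It is smooth of dimension $d$.

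\begin{cor}\label{interior}
After enlarging $C$, the following hold for all $\Delta\geq1$.
\begin{enumerate}
\item $W_iH^i(M^b_\Delta)=0$ for $i>d+C\sqrt\Delta$. In particular, all algebraic classes and all polynomials in the Donaldson classes vanish in these degrees.
\item If $X$ is a smooth projective compactification of $M^b_\Delta$, then the restriction $H^i(X)\rightarrow H^i(X\setminus M^b_\Delta)$ is injective for $i<d-C\sqrt\Delta$.
\item The map $H^i_c(M^b_\Delta)\rightarrow H^i(M^b_\Delta)$ is zero unless $|i-d|\leq C\sqrt\Delta$.
\end{enumerate}
\end{cor}

We deduce these results from a statement about the fibers of restriction to $D$. Nevins \cite{Nev} showed that the sheaves framed along $D$ by a bundle $F$ form a scheme when $H^0(\End F(-jD))=0$ for all $j\geq1$. We need all of the fibers, including those for which $F$ is very unstable and this condition fails. Let $M_\Delta(F)\subset M_\Delta$ be the locally closed set of sheaves whose restriction to $D$ is isomorphic to $F$.

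\begin{thm}\label{fibers}
There is a constant $C$, depending only on $S$, $D$ and $\Lambda$, such that $P_i(M_\Delta(F))=0$ for every $\Delta$, every vector bundle $F$ of rank two on $D$, and every $i<\Delta-C\sqrt\Delta$.
\end{thm}

\noindent
The bound is independent of $F$, although the codimension of $M_\Delta(F)$ can grow linearly with $\Delta$.

\vspace{.5em}

The closest earlier result we know is due to Li \cite[Theorem 0.4]{Li2}: for large $\Delta$, the homology of the moduli space relative to its whole boundary vanishes in degrees one and two. The stabilization conjectures of Atiyah--Jones and Coskun--Woolf (see \cite{Li2}, \cite{CW}) likewise concern a fixed degree as $\Delta$ grows. Li's proof, following O'Grady \cite{OG}, uses an elementary modification along a curve, and he identifies the singularities of the locus of unstable restrictions as the obstacle to reaching higher degrees. We use the same modification, iterated as in Langton's algorithm \cite{La}. We avoid the singularities by working with pure homology, as is done for moduli of curves in \cite{CLP}. The other ingredients are the determinantal sections of \cite{Li1} and the affine bundles of formal extensions along $D$ of \cite{Nev}. Our arguments use rank two in an essential way, and they say nothing about the homology of higher weight when $M_\Delta$ is singular or noncompact.

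\vspace{.8em}

\noindent
{\bf Pure homology.}\;\;
Every stack whose homology we take is the quotient of a quasi-projective scheme by a linearized action of a linear algebraic group. Its Borel--Moore homology and weights are defined by finite-dimensional approximation, as in \cite{EG}, and depend only on the reduced structure. Put
\[
\nu(\cX)=\inf\{i : P_i(\cX)\neq0\}=\inf\{i : \operatorname{Gr}^W_iH^i_c(\cX)\neq0\}.
\]
An {\em affine bundle} will mean a composite of smooth representable morphisms whose fibers are affine spaces. If $\cX\rightarrow\cB$ is a morphism and $b$ is a $\bC$-point of $\cB$, we call $\cX_b=\cX\times_{\cB}B\!\Aut(b)$ the {\em residual fiber} over $b$.

\begin{lem}\label{rules}
\mbox{}
\begin{enumerate}
\item[a.] If $\cZ\subset\cX$ is closed with complement $\cU$, then $P_i(\cZ)\rightarrow P_i(\cX)\rightarrow P_i(\cU)\rightarrow0$ is exact. Thus $\nu(\cU)\geq\nu(\cX)\geq\min(\nu(\cZ),\nu(\cU))$.
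\item[b.] A proper surjective representable morphism is surjective on $P_*$.
\item[c.] Pullback to an affine bundle of rank $n$ is an isomorphism on $P_*$ that raises degrees by $2n$. Also $P_*(\cX\times\cY)=P_*(\cX)\otimes P_*(\cY)$.
\item[d.] For a morphism $\cX\rightarrow\cB$ to an algebraic stack that is locally of finite type with affine diagonal, $\nu(\cX)\geq\inf_b\nu(\cX_b)$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to prove (a)--(c) for varieties. Part (a) follows from the long exact sequence, since $H^{BM}_{i-1}$ has weights at least $1-i$. By (a) and \cite[8.2.5]{De}, $P_i(X)$ is the image of the homology of any smooth projective scheme that surjects onto a projective compactification of $X$; this gives (b). Part (c) is standard.

For (d), stratify a finite type open substack of $\cB$ containing the image by gerbes over varieties. By (a) and approximation we reduce to a morphism $f:X\rightarrow B$ of varieties. The stalks $H^j_c(X_b)$ of $R^jf_!\bQ$ have weights at most $j-1$ when $j<\inf_b\nu(X_b)$. For such $j$, the group $H^k_c(B,R^jf_!\bQ)$ has weights at most $k+j-1$. The Leray spectral sequence gives the claim.
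\end{proof}

The next lemma is a form of Artin vanishing for maps that are nearly semismall (compare \cite{dCM}). It requires neither smoothness nor properness.

\begin{lem}\label{artin}
Let $\pi:Y\rightarrow B$ be a morphism from a quasi-projective scheme to an affine scheme of finite type. Suppose that every irreducible component of $Y$ has dimension at least $n$, and that $\dim Y\times_BY\leq n+e$. Then $\nu(Y)\geq n-e$.
\end{lem}

\begin{proof}
We use mixed Hodge modules \cite{Sa}. Recall that a complex has weights $\leq w$ if and only if the $j$th cohomology of each stalk has weights $\leq w+j$ for all $j$, and also if and only if each perverse cohomology $\pH^j$ has weights $\leq w+j$. This property is preserved by direct image with compact support.

By Lemma \ref{rules}(b) we may assume that $Y$ is integral, and, increasing $n$, that $\dim Y=n$. Choose a dense open immersion $j:Y\rightarrow\overline Y$ and a projective extension $\overline\pi:\overline Y\rightarrow B$ of $\pi$. The natural map $j_!\bQ\rightarrow IC_{\overline Y}[-n]$ is injective on the cohomology of stalks, and its target is pure of weight zero. Its cone $\cC$ therefore has weights $\leq0$. Pushing forward gives a map
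\[
u:\cK=\pi_!\bQ\longrightarrow\cI=\overline\pi_*IC_{\overline Y}[-n]
\]
with cone $\overline\pi_*\cC$ of weights $\leq0$.

The fibers of $\pi$ of dimension at least $k/2$ lie over a set of dimension at most $n+e-k$. Hence $\pH^b(\cK)=0$ for $b>n+e$. The map $u$ commutes with a relatively ample class $\eta$, and by relative hard Lefschetz $\eta^{n-b}$ maps $\pH^b(\cI)$ isomorphically to $\pH^{2n-b}(\cI)$ for $b\leq n$. So $\pH^b(u)=0$ for $b<n-e$. For these $b$, then, $\pH^b(\cK)$ is a quotient of $\pH^{b-1}(\overline\pi_*\cC)$ and has weights $\leq b-1$. It follows that $H^i_c(B,{}^p\tau_{<n-e}\cK)$ has weights $\leq i-1$ for every $i$. Finally, $H^i_c(B,{}^p\tau_{\geq n-e}\cK)=0$ for $i<n-e$, because $B$ is affine.
\end{proof}

\vspace{.8em}

\noindent
{\bf Framed sheaves of bounded instability.}\;\;
Let $g$ be the genus of $D$, and put $\sigma=\max(2g-2,0)$, so that $\sigma>K_S\cdot D$. For a rank two bundle $F$ on a smooth curve and a rank two torsion-free sheaf $E$ on $S$, put
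\[
\delta(F)=\max_{A\subset F}\,(2\deg A-\deg F),\qquad
\iota(E)=\max_{A\subset E}\,(2c_1(A)-c_1(E))\cdot D,
\]
where $A$ runs over subsheaves of rank one. Thus $E$ is slope-stable exactly when $\iota(E)\leq-1$. If $E$ is locally free along $D$, then $\iota(E)\leq\delta(E|_D)$. Bogomolov's inequality and the Hodge index theorem give
\begin{equation}\label{bog}
\Delta(E)\geq-\max(\iota(E),0)^2/D^2 .
\end{equation}
From now on $C$ denotes a constant that depends only on $(S,D,\Lambda)$ and may change from line to line. The Hodge index theorem also gives, for a divisor class $\xi$,
\begin{equation}\label{hodge}
|K_S\cdot\xi|\leq CN\qquad\text{whenever }\ |\xi\cdot D|\leq N\ \text{ and }\ \xi^2\geq-N^2 .
\end{equation}

Let $\cT_\Delta$ be the stack of rank two torsion-free sheaves $E$ of discriminant $\Delta$ that are locally free along $D$, equipped with an isomorphism $\det E\cong\Lambda$. We will also need the determinants $\Lambda(-jD)$. Twisting by $\cO(D)$ reduces these to $j=0,1$, so all constants can be chosen independently of $j$, and we omit the determinant from the notation. Let $\cT^n_\Delta$ be the open substack where $\iota\leq n$; it is of finite type. Let $\Bun(mD)$ be the smooth stack of rank two bundles on $mD$ with an identification of the determinant. Automorphisms of such bundles have determinant one. Write $\cT_\Delta(F)$ and $\cT^n_\Delta(F)$ for the residual fibers over $F\in\Bun(D)$. Then $\cT^{-1}_\Delta(F)$ is a $\mu_2$-gerbe over $M_\Delta(F)$, up to nilpotents, and has the same homology.

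\begin{prop}\label{theta}
There is an integer $m$ with $mD^2>\sigma$ and with the following property. For any $\Delta$ and any $F_m\in\Bun(mD)$, let $Y$ be the stack of objects $E$ of $\cT^\sigma_\Delta$ with a framing $E|_{mD}\cong F_m$ in $\Bun(mD)$. Then $Y$ is a quasi-projective scheme whose components have dimension at least $\Delta-C$, and there is a morphism $\theta$ from $Y$ to an affine space $\bA$ such that:
\begin{enumerate}
\item if $\theta(E_1)=\theta(E_2)$, then $E_1$ and $E_2$ have the same framed double dual $E$, and their singular sets agree outside a finite set that depends only on $E$;
\item $\dim Y\times_{\bA}Y\leq\Delta+C$.
\end{enumerate}
Consequently $\nu(Y)\geq\Delta-C$.
\end{prop}

\begin{proof}
Call a smooth curve $\Gamma\in|D|$ transverse to $D$ {\em good} for $E$ if $E$ is locally free along $\Gamma$ and $\delta(E|_\Gamma)\leq\sigma+D^2$. This is an open condition on $\Gamma$. If $\iota(E)\leq\sigma$, the general $\Gamma$ is good. Indeed, for slope-semistable $E$ the Grauert--M\"ulich theorem \cite[Theorem 3.1.2]{HL2} gives $\delta(E|_\Gamma)\leq D^2$, and otherwise $\delta(E|_\Gamma)=\iota(E)$. Fix $a$ such that, whenever $\Gamma$ is good for $E$, the bundle $G=E(aD)|_\Gamma$ is globally generated and $H^1(G)=0$. Put $e=\deg G$ and $h=h^0(G)$, and choose $m$ with
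\[
mD^2>3e+D^2+\sigma .
\]

We obtain quasi-projectivity as in \cite{BM}. By \cite{HL1}, the stable framed modules $E\rightarrow F_m$ with given Hilbert polynomial have a fine quasi-projective moduli scheme. Take a linear stability polynomial with leading coefficient $\sigma+1$. Stability then holds if $\iota(E)<\sigma+1$ and every subsheaf of the kernel $E(-mD)$ has $D$-slope less than $(c_1(E)\cdot D-\sigma-1)/2$. Both conditions hold on $Y$. Thus $Y$ has a monomorphism of finite type to a quasi-projective scheme, and is quasi-projective by Zariski's main theorem. The stack of coherent sheaves has dimension at least $-\chi(E,E)=\Delta-4\chi(\cO_S)$ at $E$. Fixing the determinant and the framing amounts to taking fibers of maps to smooth stacks of bounded dimension. This gives the lower bound on the dimension of $Y$.

For a smooth $\Gamma\in|D|$ transverse to $D$, put $W_\Gamma=H^0(F_m(aD)|_{\Gamma\cap mD})$. Let $\cE$ be the universal sheaf. The framing and a linear map $\omega:W_\Gamma\rightarrow\bC^h$ give a morphism $R\Gamma(\Gamma,\cE(aD))\rightarrow\cO_Y^h$ of perfect complexes of rank $h$ on $Y$. Its determinant is a section $\theta_{\Gamma,\omega}$ of $\det R\Gamma(\Gamma,\cE(aD))^{-1}$ that is nonzero exactly where the morphism is a quasi-isomorphism. Since $\Gamma$ is linearly equivalent to $D$, this line bundle is isomorphic to $\det R\Gamma(D,\cE(aD))^{-1}$, which the framing trivializes. So we may regard the $\theta_{\Gamma,\omega}$ as functions. As $Y\times Y$ is noetherian, finitely many of them distinguish every pair of points that is distinguished by any of them. Let these be the coordinates of $\theta$.

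If $E$ is singular at a point of $\Gamma$, then $E|_\Gamma$ has torsion away from $D$, and $\theta_{\Gamma,\omega}(E)=0$ for all $\omega$. If $\Gamma$ is good for $E$, then $\mu_{\max}(G)\leq e<mD^2$, so $H^0(G)$ embeds in $W_\Gamma$. In that case $\theta_{\Gamma,\omega}(E)\neq0$ exactly when $\omega$ is injective on $H^0(G)$.

Suppose now that $\theta(E_1)=\theta(E_2)$. Let $U\subset|D|$ be the set of curves that are good for both sheaves. For $\Gamma\in U$, the bundles $G_i=E_i(aD)|_\Gamma$ have the same space of sections $V_\Gamma\subset W_\Gamma$. The kernel of $V_\Gamma\otimes\cO_\Gamma\rightarrow G_1$ has $\mu_{\min}\geq-e$, and it maps into $G_2(-mD)$, which has $\mu_{\max}<-e$. So it maps to zero. By symmetry, $G_1$ and $G_2$ are the same quotient of $V_\Gamma\otimes\cO_\Gamma$. The spaces $V_\Gamma$ form a vector bundle on $U$. On the incidence variety
\[
q:I=\{(\Gamma,x):\Gamma\in U,\ x\in\Gamma\}\longrightarrow S
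\]
we therefore get an isomorphism $\phi:q^*E_1\rightarrow q^*E_2$ compatible with the framings on $q^{-1}(mD)$.

We descend $\phi$ by the method of Grauert and M\"ulich. The map $q$ is smooth with connected fibers. The derivative of $\phi$ along the fibers vanishes on $q^{-1}(mD)$, so on each $\Gamma$ it is a map
\[
T_{I/S}|_\Gamma\longrightarrow\uHom(G_1,G_2)(-mD).
\]
The source is a subbundle of degree $-D^2$ of a trivial bundle, so has $\mu_{\min}\geq-D^2$. The bundle $G_1\otimes G_2$ is globally generated of degree $4e$, so the target has $\mu_{\max}\leq3e-mD^2<-D^2$. Hence the derivative is zero, and $\phi$ descends to $q(I)$. This open set contains an ample curve, so it has finite complement, and $\phi$ extends to a framed isomorphism of the double duals.

Call the common double dual $E$. For the same reason, the set $\Sigma$ of points that lie on no good curve for $E$ is finite. If $x\notin\Sigma$ and $E_2$ is locally free at $x$, then the general $\Gamma$ through $x$ is good for $E_2$. Some $\theta_{\Gamma,\omega}$ is then nonzero at $E_2$, hence at $E_1$, and so $E_1$ is locally free at $x$. This proves (1).

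For (2), let $\ell$ be the length of $E/E_i$. The framed bundle $E$ has discriminant $\Delta-4\ell$ and varies in a family of dimension at most $h^1(\End E(-mD))$. The numbers $h^0(\End E(-mD))$ and $h^0(\End E(K_S+mD))$ are bounded, as one sees by filtering sections by their order of vanishing along a good curve. So $h^1(\End E(-mD))\leq\Delta-4\ell+C$. The scheme of quotients of $E$ of length $k\geq1$ supported at a given point has dimension $2k-1$ \cite{EL}. For fixed $E$, the pairs $(E_1,E_2)$ with $t$ common singular points outside $\Sigma$ thus have dimension at most $2t+2(2\ell-t)=4\ell$. This proves (2), and Lemma \ref{artin} gives the last assertion.
\end{proof}

We can now treat the fibers over bundles that are not too unstable.

\begin{prop}\label{small}
If $\delta(F)\leq\sigma$ and $\Delta\geq1$, then $\nu(\cT^{-1}_\Delta(F))\geq\Delta-C\sqrt\Delta$.
\end{prop}

\begin{proof}
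Apply Lemma \ref{rules}(d) to restriction to $mD$. The residual fibers are the stacks $[Y^s/G]$, where $F_m$ extends $F$, the group $G=\Aut F_m$ has dimension at most $C$, and $Y^s\subset Y$ is the locus of slope-stable sheaves. Let $T\subset G$ be a maximal torus. Passing through a Borel subgroup, we see that $[Y^s/T]\rightarrow[Y^s/G]$ is an affine bundle followed by a proper surjection. So it suffices to bound $\nu([Y^s/T])$. If $T$ is trivial, this is done by Proposition \ref{theta}. Otherwise $F_m=K_m\oplus Q_m$ is a sum of line bundles, on which $T=\Gm$ acts with weights $\pm1$. The coarse quotient $Y^s/T$ is affine over $M_\Delta$, hence quasi-projective, and we will apply Lemma \ref{artin} to it.

For $n\geq m$, consider the functor of bundles on $nD$ with an identification of their restriction to $mD$ with $F_m$. We have $H^0(\End F(-jD))=0$ for $j\geq m$. These objects therefore have no automorphisms, and the extensions of one of them from $jD$ to $(j+1)D$ form a torsor under $H^1(\End F(-jD))$. As in \cite[Proposition 3]{Nev}, the functor is represented by an affine scheme $\bA_n$, obtained from a point by a tower of such torsors. Restriction gives $T$-equivariant maps $\rho_n:Y\rightarrow\bA_n$. The points $y$ for which $\rho_n(ty)$ has a limit as $t\rightarrow0$ form a closed subset of $Y$, which decreases with $n$. The same holds for $t\rightarrow\infty$. Fix $n$ beyond which both subsets are constant.

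Suppose that $y$, with underlying sheaf $E$, lies in one of these two subsets. We claim that the closure of $Ty$ in $Y$ contains a fixed point
\[
y^0=I_WA\oplus I_ZB,
\]
where $A$ and $B$ are line bundles extending $K_m$ and $Q_m$, the subschemes $W$ and $Z$ are finite, and $E$ is an extension of one summand by the other. Indeed, the limits give $T$-equivariant bundles on $jD\times\bA^1$ for all $j\geq m$. By the Rees construction, these are compatible line subbundles of the $E|_{jD}$ that extend $K_m$ or $Q_m$. Every rational function on the formal completion of $S$ along the very ample curve $D$ is a rational function on $S$ \cite{HM}. So this formal line subbundle is the completion of a saturated subsheaf $E_1\subset E$. The degeneration of $E$ to $E_1\oplus E/E_1$ is the required limit; it lies in $Y$ because its instability is $\delta(F)\leq\sigma$.

Enlarge the set of coordinates of $\theta$ so that $\theta$ is $T$-equivariant, and put $f=(\theta,\rho_n):Y\rightarrow\bA\times\bA_n$. We bound the dimension of the set of pairs $(y_1,y_2)$ with the same image in the affine quotient $(\bA\times\bA_n)/\!/T$. The pairs with $f(y_1)\in Tf(y_2)$ have dimension at most $\Delta+C$, by Proposition \ref{theta}(2). For any other pair, the closures of $Tf(y_1)$ and $Tf(y_2)$ meet in a fixed point. The claim then gives fixed points $y_1^0,y_2^0$ with $f(y_1^0)=f(y_2^0)$.

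By Proposition \ref{theta}(1), these two fixed points have the same double dual $A\oplus B$. Put $\xi=c_1(A)-c_1(B)$ and let $\ell$ be the sum of the lengths of $W$ and $Z$. Then $\Delta=4\ell-\xi^2$ and $|\xi\cdot D|\leq\sigma$, so only finitely many classes $\xi$ occur. A punctual Hilbert scheme of length $k\geq 1$ has dimension $k-1$. The pairs $(y_1^0,y_2^0)$ with given double dual and $t$ common singular points outside $\Sigma$ thus have dimension at most $2t+2(\ell-t)=2\ell$. The groups $\Hom$ and $\Ext^2$ between the two summands have bounded dimension, since $\xi\cdot D$ is bounded. By Riemann--Roch, the extension class of each $y_i$ therefore lies in a space of dimension at most $\ell-\xi^2/2+|K_S\cdot\xi|/2+C$. The choices of $A$ and of the framings add a bounded amount. The total dimension is at most
\[
4\ell-\xi^2+|K_S\cdot\xi|+C\leq\Delta+C\sqrt\Delta
\]
by \eqref{hodge}. Now apply Lemma \ref{artin} to $Y^s/T\rightarrow(\bA\times\bA_n)/\!/T$.
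\end{proof}

\vspace{.8em}

\noindent
{\bf Elementary modifications along $D$.}\;\;
A modification of a stable sheaf may be decomposable, and stacks with tori in their stabilizers can have homology in arbitrarily negative degrees. We therefore first bound a weaker invariant. Choose a point $x\in D$. For a stack $\cX$ over $\cT_\Delta$, let $\cE_x$ be the restriction of the universal sheaf to $\{x\}\times\cX$. Let $\nu^*(\cX)$ be the infimum of the degrees in which
\[
P_*(\cX)\big/\,c_2(\cE_x)\cap P_*(\cX)
\]
is nonzero. It does not depend on $x$, and it equals $\nu(\cX)$ if $c_2(\cE_x)=0$.

If $\cX^\times$ is the complement of the zero section of $\cE_x$, then Lemma \ref{rules}(a) gives $\nu^*(\cX)=\nu(\cX^\times)-4$. So $\nu^*$ obeys the same rules as $\nu$ for open substacks, stratifications, proper surjections, affine bundles and residual fibers. Moreover, if $\cE_x$ has a line subbundle with associated $\Gm$-torsor $\widetilde\cX$, then
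\begin{equation}\label{torsor}
\nu^*(\cX)\geq\nu(\widetilde\cX)-4 .
\end{equation}
Indeed, $\widetilde\cX$ is closed in $\cX^\times$, and its complement is an affine bundle over $\widetilde\cX$ because $\det\cE_x$ is trivial.

\begin{lem}\label{base}
Let $N\geq1$, and suppose that $\Delta\leq N^2$ and $\delta(F)\leq N$. Then $\nu^*(\cT_\Delta(F))\geq\Delta-CN$. Moreover, the locally closed substack of $\cT_\Delta(F)$ where $\sigma<\iota<\delta(F)$ has $\nu\geq\Delta-CN$.
\end{lem}

\begin{proof}
The stack $\cT^\sigma_\Delta(F)^\times$ maps to the stack of pairs $(F_m,v)$, where $v$ is a nonzero vector in the fiber of $F_m$ at $x$. An automorphism of $F$ has constant characteristic polynomial. Hence the automorphism group $U$ of such a pair is unipotent, and $\dim U\leq h^0(\End F_m)\leq CN$. The residual fibers are the stacks $[Y/U]$, so Proposition \ref{theta} gives $\nu^*(\cT^\sigma_\Delta(F))\geq\Delta-CN$.

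It remains to treat the sheaves with $\iota>\sigma$. These occur only if $\delta(F)>\sigma$, in which case $F=K\oplus Q$ with $\deg K-\deg Q=\delta(F)$. Such a sheaf has a Harder--Narasimhan sequence
\[
0\rightarrow I_WA\rightarrow E\rightarrow I_ZB\rightarrow0 .
\]
Here $W$ is disjoint from $D$, and $R=Z\cap D$ is the divisor of zeros of $A|_D\rightarrow K$. Stratify by the Hilbert polynomial of $I_WA$; the stack of these sequences is proper and bijective over each stratum. By Lemma \ref{rules} it suffices to consider the stack $\cX$ of sequences in which the isomorphism class of $A$, the divisor $R$, and the lengths $w$ of $W$ and $z$ of $Z$ are fixed. Put $\xi=c_1(A)-c_1(B)$. Then
\[
\Delta=4(w+z)-\xi^2,\qquad\sigma<\xi\cdot D\leq N,\qquad2\deg R=\delta(F)-\xi\cdot D .
\]
Conversely, an extension with these data that is locally free along $D$ restricts to an extension of $Q$ by $K$, and hence to $F$.

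Let $\bH$ be the reduced scheme of pairs $(W,Z)$ with these lengths such that $W\cap D=\emptyset$ and $Z\cap D=R$. We claim that
\[
\nu(\bH)\geq2(w+z)-2\deg R .
\]
Stratify $\bH$ by the lengths of $Z$ at the points of $R$. Each stratum is a product of Hilbert schemes of $S\setminus D$ and of punctual loci. The Hilbert--Chow morphism is semismall and $S\setminus D$ is affine, so $\nu(\Hilb^k(S\setminus D))\geq2k$ by Lemma \ref{artin}. The subschemes of length $k$ supported at a given point of $D$ and meeting $D$ in length $j$ are paved by affine spaces of dimension $k-j$ (\cite{ES}, \cite[Corollary 3.1]{CV}; these are the lexicographic Gr\"obner cells, with $D$ given by $y=0$). The claim follows.

Since $\xi\cdot D>K_S\cdot D$, we have $\Ext^2(I_ZB,I_WA)=0$. The extensions therefore form a stack $[V_1/V_0]$, where $V_0\rightarrow V_1$ is a map of vector bundles on $\bH$ with
\[
\operatorname{rk}V_1-\operatorname{rk}V_0=r:=w+z-\chi(A\otimes B^{-1}).
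\]
The $\Gm$-torsor $\widetilde\cX\rightarrow\cX$ of identifications of the determinant of the subsheaf with $A$ is open in $[V_1/V_0]$. By \eqref{hodge},
\[
\nu(\widetilde\cX)\geq\nu(\bH)+2r\geq\Delta+K_S\cdot\xi-2\chi(\cO_S)-2\deg R\geq\Delta-CN .
\]
Choosing $x$ outside $R$ and using \eqref{torsor}, we obtain the first assertion.

If $\iota<\delta(F)$, then $R$ contains a point $p$. An extension is locally free at $p$ exactly when the connecting map $\Tor_1(I_ZB,\bC_p)\rightarrow A\otimes\bC_p$ is injective. The source is nonzero, so it must have dimension one. Over the open subset of $\bH$ where this is so, the connecting map is a linear map $\lambda$ from $V_1$ to a line bundle. Restrict further to the open subset where $\lambda$ is surjective. The group $\Gm$ scales $V_1$ with weight $\pm2$, so $[\{\lambda\neq0\}/\Gm]$ is a $\mu_2$-gerbe over an affine bundle of rank $\operatorname{rk}V_1-1$ over that subset. An open substack of it is an affine bundle of rank $\operatorname{rk}V_0$ over $\cX$. Hence $\nu(\cX)\geq\nu(\bH)+2r-2$, which proves the second assertion.
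\end{proof}

Suppose now that $\delta=\delta(F)>\sigma$, and write $F=K\oplus Q$ with $\deg K-\deg Q=\delta$. The subbundle $K$ is unique. For $E$ in $\cT_\Delta(F)$, put $E'=\ker(E\rightarrow Q)$ and $K'=Q(-D)$. Then $E'$ is locally free along $D$, has $\iota(E')\leq\iota(E)+D^2$, and has discriminant
\[
\Delta'=\Delta-2\delta-D^2 .
\]
There is an exact sequence
\[
0\rightarrow K'\rightarrow E'|_D\rightarrow K\rightarrow0 ,
\]
from which one recovers $E(-D)$ as $\ker(E'\rightarrow K)$. These constructions work in families. Since every extension of $Q$ by $K$ splits, they identify the following two stacks: the $\Gm$-torsor over $\cT_\Delta(F)$ of embeddings $K\rightarrow E|_D$, and the stack of objects $E'$ of $\cT_{\Delta'}$ with a nowhere vanishing map $K'\rightarrow E'|_D$.

\begin{lem}\label{step}
Let $\cX$ be the residual fiber over $F'$ of the map $\cT^n_\Delta(F)\rightarrow\Bun(D)$ given by $E\mapsto E'|_D$. Then
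\[
\nu^*(\cX)\geq\nu^*\big(\cT^{n+D^2}_{\Delta'}(F')\big)+\Delta-\Delta'-4g .
\]
If $F'\not\cong K\oplus K'$, then $\nu(\cX)=\nu^*(\cX)$.
\end{lem}

\begin{proof}
The torsor $\widetilde\cX$ of embeddings of $K$ is open in a vector bundle over $\cT^{n+D^2}_{\Delta'}(F')$. This bundle has fiber $\Hom(K',F')$, of dimension at least $\delta+D^2+2-2g$. On $\widetilde\cX$ the bundle $\cE'_x$ has a nowhere vanishing section, so $c_2(\cE'_x)=0$ there. Thus
\[
\nu(\widetilde\cX)\geq\nu^*\big(\cT^{n+D^2}_{\Delta'}(F')\big)+2(\delta+D^2+2-2g),
\]
and \eqref{torsor} gives the inequality.

On $\cX$, the bundles $\cE_x$ and $\cE'_x$ are extensions of the same two line bundles. For the second assertion it is therefore enough to show that $c_2(\cE'_x)=0$ on $\cX$. This class is pulled back from the $(\Aut F'\times\Gm)$-equivariant cohomology of the variety $\Omega$ of nowhere vanishing maps $K'\rightarrow F'$. It suffices to check its vanishing after restriction to a maximal torus. If $F'$ is indecomposable, then $\Aut F'$ contains no nontrivial torus and the class is zero.

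Otherwise write $F'=L_1\oplus L_2$, and assume that $\Omega$ is nonempty. Since $F'\not\cong K\oplus K'$, neither component of a map in $\Omega$ is an isomorphism, and hence neither is zero. So $a_i=\deg L_i-\deg K'$ is positive for $i=1,2$. The equivariant first Chern class of $\uHom(K',L_i)$ on $D\times\Omega$ has the form $y_i+a_i[x]$, where $y_i$ is a character of the torus. The universal map vanishes nowhere, so
\[
(y_1+a_1[x])(y_2+a_2[x])=0 .
\]
Thus $y_1y_2=0$ and $a_2y_1+a_1y_2=0$, which give $y_1^2=y_2^2=0$. Finally, $c_2(\cE'_x)=-(y_1-y_2)^2/4=0$.
\end{proof}

\begin{prop}\label{tower}
If $N\geq1$ is an integer and $\Delta\leq N^2$, then $\nu^*(\cT^N_\Delta(F))\geq\Delta-CN$ for every $F$.
\end{prop}

\begin{proof}
Fix an integer $b>\sigma$ with $2b-1>(1+D^2)^2$. By Lemma \ref{base}, there is a constant $C_1$ such that $\nu^*(\cT_\Delta(F))\geq\Delta-C_1N$ whenever $\Delta\leq N^2$ and $\delta(F)\leq bN$. We prove by descending induction on $j$, for $0\leq j\leq N$, that
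\[
\nu^*\big(\cT^{N+jD^2}_\Delta(F)\big)\geq\Delta-C_1N-4g(N-j)
\]
for all $F$ and all $\Delta\leq N^2-2jbN$. For $j=N$ the stack is empty, by \eqref{bog} and the choice of $b$. Let $j<N$. If $\delta(F)\leq bN$, the inequality holds by the choice of $C_1$. If $\delta(F)>bN$, then $\Delta'\leq N^2-2(j+1)bN$, and the inequality follows from Lemma \ref{rules}(d), Lemma \ref{step} and the inductive hypothesis. The case $j=0$ is the proposition.
\end{proof}

\vspace{.8em}

\noindent
{\bf Proof of Theorem \ref{fibers}.}\;\;
There is nothing to prove for $\Delta=0$. By Proposition \ref{small} we may assume that $\Delta\geq1$ and that $F=K\oplus Q$ with $\delta=\deg K-\deg Q>\sigma$. Put
\[
F^{(n)}=K\oplus Q(-nD),\qquad\Delta_n=\Delta-2n\delta-n^2D^2 .
\]

The sheaves $E$ in $\cT_\Delta(F)$ with $E'|_D\cong F^{(1)}$ form a closed substack, since the condition is equivalent to $\delta(E'|_D)\geq\delta+D^2$. A map $K'\rightarrow K\oplus K'$ vanishes nowhere exactly when its second component is nonzero. So this closed substack is an affine bundle over $\cT_{\Delta_1}(F^{(1)})$, with fiber $\Hom(K',K)$ of dimension $\delta+D^2+1-g$. Let $\cN_\Delta(F)$ be its open complement, and let $\cN^k_\Delta(F)$ be the part where $\iota\leq k$. Lemma \ref{rules}(d), both assertions of Lemma \ref{step}, and Proposition \ref{tower} give
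\begin{equation}\label{nonsplit}
\nu(\cN^k_\Delta(F))\geq\Delta-Ck
\end{equation}
for all integers $k\geq1$ and $\Delta\leq k^2$, and all $F$ with $\delta(F)>\sigma$.

Put $N=\lceil\sqrt\Delta\,\rceil$ and $n_0=N+\sigma+1$. Given a stable sheaf $E_0$ in $\cT_\Delta(F)$, define $E_{n+1}=E_n'$ for as long as $E_n|_D\cong F^{(n)}$. Then $E_n$ has discriminant $\Delta_n$ and satisfies $\iota(E_n)\leq nD^2$. Stratify $\cT^{-1}_\Delta(F)$ by the largest $n\leq n_0$ for which $E_n$ is defined and $E_n|_D\cong F^{(n)}$. The $n$th stratum is open in an affine bundle over the stack
\[
\cB_n=\begin{cases}
\cN^{nD^2}_{\Delta_n}(F^{(n)})&\text{if }n<n_0,\\[2pt]
\cT^{nD^2}_{\Delta_n}(F^{(n)})&\text{if }n=n_0.
\end{cases}
\]
Twice the rank of this affine bundle is
\[
2\sum_{j=1}^n(\delta+jD^2+1-g)=\Delta-\Delta_n-nK_S\cdot D .
\]
It therefore suffices to show that $\nu(\cB_n)\geq\Delta_n-CN$. For $n<n_0$, this follows from \eqref{nonsplit} with $k=n_0D^2$.

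Suppose that $\cB_{n_0}$ is nonempty. By \eqref{bog} we have $\Delta_{n_0}\geq-n_0^2D^2$. Hence $\delta\leq\Delta/2n_0\leq N$, and $\delta(F^{(n_0)})\leq CN$. On the other hand, $\Delta_{n_0}\leq N^2-n_0^2<-\sigma^2$. By \eqref{bog} again, every sheaf in $\cB_{n_0}$ satisfies
\[
\sigma<\iota\leq n_0D^2<\delta(F^{(n_0)}).
\]
Thus $\cB_{n_0}$ is open in the substack treated in the second assertion of Lemma \ref{base}, which gives the required bound. \qedsymbol

\vspace{.8em}

\noindent
{\bf Proof of Theorem \ref{main}.}\;\;
Put $M^\circ_\Delta=M_\Delta\setminus\partial_DM_\Delta$. Theorem \ref{fibers} and Lemma \ref{rules}(d), applied to $\cT^{-1}_\Delta\rightarrow\Bun(D)$, give
\begin{equation}\label{open}
\nu(M^\circ_\Delta)\geq\Delta-C\sqrt\Delta .
\end{equation}
Part (1) follows by Lemma \ref{rules}(a).

We next recall the Hecke operators of \cite{KV}. Let $\cM_\Delta$ be the $\mu_2$-gerbe over $M_\Delta$ of slope-stable sheaves with an isomorphism $\det E\cong\Lambda$. Let $\cC_\ell$ be the stack of sheaves of length $\ell$ supported set-theoretically on $D$. Let $\cZ_\ell$ be the stack of surjections $E_1\rightarrow G$ with $E_1$ in $\cM_{\Delta-4\ell}$ and $G$ in $\cC_\ell$. There are maps
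\[
\cC_\ell\times\cM_{\Delta-4\ell}\xleftarrow{\ q\ }\cZ_\ell\xrightarrow{\ p\ }\cM_\Delta ,
\]
where $p$ takes the kernel $E$. The map $p$ is proper and representable, since duality identifies it with the relative Quot-scheme of length $\ell$ quotients of $\underline{\Ext}^1(E,\cO_S)$ supported on $D$. A two-term locally free resolution of the universal $E_1$ presents $R\!\Hom(E_1,G)$ as a map $V_0\rightarrow V_1$ of vector bundles. Then $\cZ_\ell$ is open in the zero locus of the induced section of $V_1$ on the total space of $V_0$. This defines a refined pullback $q^!$, and one sets
\[
\beta\cdot\alpha=p_*q^!(\beta\times\alpha).
\]
Both operations preserve pure classes and commute with restriction to open substacks.

The image $\cM^{\geq\ell}$ of $p$ is the closed substack where the part of $E^{**}/E$ supported on $D$ has length at least $\ell$. It is empty for large $\ell$. The inverse image $\cZ_\ell^\circ$ of $\cM^{\geq\ell}\setminus\cM^{\geq\ell+1}$ is the open substack where $E_1$ is locally free along $D$. There $V_0\rightarrow V_1$ is surjective, so $\cZ_\ell^\circ$ is open in a vector bundle over $\cC_\ell\times\cT^{-1}_{\Delta-4\ell}$, and $q^!$ is the ordinary pullback. By Lemma \ref{rules}, the space $P_*(\cM^{\geq\ell}\setminus\cM^{\geq\ell+1})$ is spanned by the restrictions of the classes $p_*q^!(\beta\times\alpha)$, where $\beta\in P_*(\cC_\ell)$ and $\alpha$ runs over lifts to $P_*(M_{\Delta-4\ell})$ of a homogeneous basis of $P_*(M^\circ_{\Delta-4\ell})$. By \eqref{open}, these $\alpha$ have the required degrees. Part (2) follows by descending induction on $\ell$, using Lemma \ref{rules}(a). \qedsymbol

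\vspace{.5em}

Corollary \ref{interior} is now immediate. Since $M^b_\Delta$ is open in $M^\circ_\Delta$, inequality \eqref{open} gives $\operatorname{Gr}^W_iH^i_c(M^b_\Delta)=0$ for $i<d-C\sqrt\Delta$. Poincar\'e duality gives (1). The kernel of the map in (2) is a quotient of $\operatorname{Gr}^W_iH^i_c(M^b_\Delta)$. The map in (3) factors through the same group and has image in $W_iH^i(M^b_\Delta)$.

We finish by showing that the order of the error term is optimal, using a family of extensions of the kind that occurs in wall-crossing \cite{Qin}.

\begin{example}\label{sharp}
Let $S=\bP^1\times\bP^1$, $H=\cO(1,2)$ and $\Lambda=\cO(0,1)$. Then $M_\Delta$ is smooth and projective of dimension $\Delta-3$. For $k\geq1$, the line bundles $A=\cO(k,-2k)$ and $B=\cO(-k,2k+1)$ have degrees $0$ and $1$. So every nonsplit extension of $B$ by $A$ is a stable vector bundle, with $\Delta=16k^2+4k$. Since $\Hom(A,B)=0$ and $\dim\Ext^1(B,A)=8k^2+4k$, these bundles form a closed subvariety of $M_\Delta$ of dimension $8k^2+4k-1$. Its class in $H^i(M_\Delta)$, where $i=16k^2-4$, is nonzero, and it restricts to zero on $\partial_DM_\Delta$. The map in Theorem \ref{main}(1) therefore fails to be surjective in degree
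\[
i=\Delta-4k-4<\Delta-\sqrt\Delta .
\]
\end{example}

\end{document}
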